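\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\F{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\uV{\underline{V}}
\newcommand{\pf}[1][]{\noindent\textbf{Proof#1:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\Large\bf Cauchy tails and largest cells of critical Mandelbrot cascades without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cascade measure of a non-arithmetic branching random walk in the boundary case, with finite families and no further integrability assumption. We prove that its total mass always has a regularly varying tail of index $-1$, and that its largest cells, its power variations and the fluctuations of its total mass have a universal joint limit. Earlier results of this kind require a finite variance and $L\log^3L$ conditions. When the spine is attracted to an $\alpha$-stable law, $1<\alpha\le2$, and the analogue of the derivative martingale is non-degenerate, we also find the exact asymptotics of the tail and of the scale of the largest cell.
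\end{abstract}

\section{Introduction}

Fix an integer $b\ge2$ and a random variable $W\ge0$ of mean one, and attach an independent copy of $W/b$ to every proper $b$-adic subinterval of $[0,1]$. At step $n$, Mandelbrot's cascade \cite{Man} gives each $b$-adic interval of length $b^{-n}$ the product of the weights of the $n$ intervals containing it. The cascade is called critical if $\E(W\log W)=\log b$. These measures then tend to zero and must be renormalized to produce a limit $\mu$.

For lognormal $W$, the total mass of $\mu$ has a tail equivalent to $c/x$, by a theorem of Buraczewski \cite{Bu}. Barral, Kupiainen, Nikula, Saksman and Webb \cite[Theorems 3 and 5]{BKNSW} proved for this cascade that the bound
\begin{equation}\label{modulus}
\mu(I)\le C(\omega)\big(\log(1+1/|I|)\big)^{-r}\quad\text{for all intervals }I\subset[0,1]
\end{equation}
holds for $r<1/2$ and fails for $r>1/2$. They also showed that the power variations $\sum_{|I|=b^{-n}}\mu(I)^\beta$, $\beta>1$, converge in law after division by a sequence of order $n^{-\beta/2}$. Wong \cite{Wong} recently obtained the corresponding results for critical Gaussian multiplicative chaos, with explicit normalization.

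The general framework for cascades is the branching random walk. It starts from one particle at $0$. Each particle independently produces children whose displacements form a copy of a random finite family $(V_1,\dots,V_N)$ of real numbers, where $0\le N<\infty$. We write $V(v)$ for the position of a particle $v$, $|v|$ for its generation and $\F_n$ for the $\sigma$-field of the first $n$ generations. The $b$-adic cascade corresponds to $e^{-V_i}=W_i/b$, with zero weights discarded. Our standing assumptions are that the process is in the boundary case and is non-arithmetic:
\begin{itemize}
\item[{\bf(A1)}] $\E\sum_i e^{-V_i}=1$ and $\E\sum_i V_ie^{-V_i}=0$, the latter converging absolutely.
\item[{\bf(A2)}] There is no $d>0$ such that all the $V_i$ lie in $d\mathbb Z$ almost surely.
\end{itemize}
The spine walk $(S_n,\bP)$ is the centered random walk given by the many-to-one formula
\begin{equation}\label{mto}
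\E\sum_{|v|=n}e^{-V(v)}F(V(v_1),\dots,V(v_n))=\bE F(S_1,\dots,S_n),\qquad F\ge0,
\end{equation}
where $v_j$ is the ancestor of $v$ in generation $j$. Since $\E N=\bE e^{S_1}>1$, the extinction probability $q$ is less than $1$. Let $\P^*$ denote $\P$ conditioned on survival.

The total mass of the critical cascade is a fixed point of the smoothing transform:
\begin{equation}\label{fp}
Z\overset{d}{=}\sum_{i=1}^Ne^{-V_i}Z_i,
\end{equation}
where the $Z_i$ are independent copies of $Z$, independent of $(V_i)$. By a \emph{solution} we mean a finite $Z\ge0$ which satisfies \eqref{fp} and $\P(Z>0)>0$. Solutions exist under our assumptions; see \cite[Theorem 1.1]{Liu} or \cite[Proposition 2.1]{ABM}. If
\begin{equation}\label{theta}
\E\sum_ie^{-\theta V_i}<\infty\quad\text{for some }\theta\in[0,1),
\end{equation}
for instance if $\E N<\infty$, then the law of $Z$ is unique up to scaling and $\E(Z\wedge x)$ is slowly varying; see \cite{BK05} and \cite[Theorem 3.1]{ABM}.

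Slow variation of $\E(Z\wedge x)$ does not imply regular variation of the tail, as the St.~Petersburg distribution shows. The tail itself has been found only under moment conditions. Guivarc'h \cite{Gu} treated subcritical cascades. In the boundary case, Buraczewski \cite{Bu} proved $\P(Z>x)\sim c/x$ under exponential moment conditions, and Madaule \cite{Mad} weakened them to logarithmic ones. The weakest conditions that we know of are those of Buraczewski, Iksanov and Mallein \cite[Theorem 2.2]{BIM}: $\sigma^2:=\bE S_1^2<\infty$, $\bE(-S_1)_+^3<\infty$ and conditions of $L\log^3L$ type. From their tail estimate they deduced that the derivative martingale has $1$-stable fluctuations of order $n^{-1/2}$, a phenomenon found for branching Brownian motion by Maillard and Pain \cite{MP}. Hou, Ren and Song \cite{HRS} proved a multi-time version under an additional exponential moment. For $\sigma^2=\infty$, martingales converging to $Z$ were constructed by He, Liu and Zhang \cite{HLZ} and by Boutaud and Maillard \cite{BM}. We know of no asymptotics for the tail or the largest cells in that case.

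We ask which of these features belong to the boundary case itself and which depend on the moment conditions. We show that the tail index and the limit laws follow from {\bf(A1)} and {\bf(A2)} alone, whereas the exponent $1/2$ does not.

\section{Main results}

Assumptions {\bf(A1)} and {\bf(A2)} are in force throughout. The first result needs only an inequality in place of \eqref{fp}.

\begin{thrm}\label{T1}
Let $X\ge0$ be finite, with $\P(X>0)>0$. Let $X_1,X_2,\dots$ be independent copies of $X$, independent of $(V_i)$. Suppose that
\begin{equation}\label{super}
\P(X>x)\ge\P\Big(\max_{i\le N}e^{-V_i}X_i>x\Big),\qquad x>0.
\end{equation}
Then $X$ is unbounded and
\[
\lim_{x\to\infty}\frac{\P(X>sx)}{\P(X>x)}=\frac1s,\qquad s>0.
\]
In particular, every solution of \eqref{fp} has a regularly varying tail of index $-1$.
\end{thrm}

The theorem also applies to $X=\exp(-\inf_vV(v))$, and to every non-zero finite solution $X\ge0$ of the inhomogeneous equation $X\overset d=B+\sum_ie^{-V_i}X_i$ with $B\ge0$.

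By Corollary \ref{endo} below, every solution has a unique version which is a function of the branching random walk and satisfies
\begin{equation}\label{cells}
Z=\sum_{|v|=n}\mu_v\quad\text{for all }n,\qquad\mu_v:=e^{-V(v)}Z_v.
\end{equation}
Here $Z_v$ is the same function of the subtree rooted at $v$. We always use this version. The \emph{cell mass} $\mu_v$ is the mass that the cascade measure gives to the rays through $v$. Let $M_n=M_n^{(1)}\ge M_n^{(2)}\ge\cdots$ be the cell masses of generation $n$ in decreasing order, followed by zeros. Define
\begin{align*}
A_n&:=\inf\Big\{s>0:\sum_{|v|=n}\P(\mu_v>s\mid\F_n)\le1\Big\},\qquad
C_n:=\sum_{|v|=n}\E\big(\mu_v1_{\{\mu_v\le A_n\}}\mid\F_n\big),\\
\eps_n&:=\inf\big\{s>0:\P(M_n\le s)\ge\E e^{-Z}\big\}.
\end{align*}
Let $\xi_1>\xi_2>\cdots$ be the atoms of a Poisson process of intensity $x^{-2}dx$ on $(0,\infty)$, and put
\[
\Xi:=\lim_{s\downarrow0}\Big(\sum_i\xi_i1_{\{\xi_i>s\}}-\log\frac1s\Big).
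\]
This is a spectrally positive $1$-stable random variable. Ratios with denominator $A_n=0$ are set to $0$.

\begin{thrm}\label{T2}
Let $Z$ be any solution. Then $\eps_n\downarrow0$, $\eps_{n+1}/\eps_n\to1$, and $\log(A_n/\eps_n)$ is tight under $\P^*$ as $n\to\infty$. For all $k\ge1$, $\beta>1$ and bounded continuous $f:\R^{k+2}\to\R$,
\[
\E\bigg(f\Big(\frac{M_n^{(1)}}{A_n},\dots,\frac{M_n^{(k)}}{A_n},\sum_{|v|=n}\frac{\mu_v^\beta}{A_n^\beta},\frac{Z-C_n}{A_n}\Big)\,\Big|\,\F_n\bigg)
\longrightarrow\E f\Big(\xi_1,\dots,\xi_k,\sum_i\xi_i^\beta,\Xi\Big)
\]
in $\P^*$-probability.
\end{thrm}

In particular, the ranked weights $\mu_v^\beta/\sum_{|z|=n}\mu_z^\beta$ always have the Poisson--Dirichlet limit $\mathrm{PD}(1/\beta,0)$. The next result replaces the random scale by a deterministic one.

\begin{thrm}\label{T3}
Suppose that the law of a solution is unique up to scaling, as is the case under \eqref{theta}. Then $A_n/\eps_n\to Z$ in probability. Moreover,
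\[
\lim_{n\to\infty}\P(M_n\le s\eps_n)=\E e^{-Z/s},\qquad s>0.
\]
\end{thrm}

The following almost sure bounds do not require uniqueness.

\begin{cor}\label{C4}
For every solution and every $\eta>0$, $\P^*$-almost surely,
\[
\limsup_{n\to\infty}M_n/\eps_n=\infty\qquad\text{and}\qquad M_n=O\big(\eps_n|\log\eps_n|^{1+\eta}\big).
\]
\end{cor}

To compute the tail and $\eps_n$, we need some regularity of the spine:
\begin{itemize}
\item[{\bf(A3)}] For some $a_n>0$, $S_n/a_n$ converges in law to a non-degenerate $\alpha$-stable law with $1<\alpha\le2$.
\end{itemize}
Let $g$ be the density of this law and $\gamma:=\alpha\int_{-\infty}^0g(x)\,dx\in(0,1]$. Let $0=H_0<H_1<\cdots$ be the absolute values of the strict descending ladder heights of $S$, and let $R(x):=\sum_{k\ge0}\bP(H_k\le x)$. As recalled in Section \ref{S5},
\[
Z_\infty:=\lim_{n\to\infty}\sum_{|v|=n}R(V(v))e^{-V(v)}
\]
exists almost surely, is finite and satisfies \eqref{cells}. Our last assumption is
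\begin{itemize}
\item[{\bf(A4)}] $\P(Z_\infty>0)>0$.
\end{itemize}
If $\sigma^2<\infty$, then $Z_\infty$ is a multiple of the limit of the derivative martingale, and {\bf(A4)} is equivalent to the $L\log^2L$ condition of A\"{\i}d\'ekon \cite{Ai} and Chen \cite{Chen}. Sufficient conditions for $\sigma^2=\infty$ are given in \cite{BM,HLZ}.

\begin{thrm}\label{T5}
Assume {\bf(A1)}--{\bf(A4)}. Then every solution is a multiple of $Z_\infty$, so that Theorem \ref{T3} applies, and
\[
\P(Z_\infty>x)\sim\gamma\,\frac{R(\log x)}{x\log x}\quad(x\to\infty),\qquad\qquad
\eps_n\sim\frac{\alpha\,g(0)}{a_n}\quad(n\to\infty).
\]
\end{thrm}

For $\sigma^2<\infty$ this gives $\eps_n\sim\sqrt{2/(\pi\sigma^2n)}$. For Mandelbrot's original model we obtain the following.

\begin{cor}\label{C6}
Theorems \ref{T1}--\ref{T3} apply to every critical $b$-adic cascade satisfying {\bf(A2)}, and for these cascades {\bf(A3)} implies {\bf(A4)}. If $\P(W>x)\sim c\,x^{-1}(\log x)^{-1-\alpha}$ with $c>0$ and $1<\alpha<2$, then
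\[
\P(Z>x)=x^{-1}(\log x)^{\alpha-2+o(1)},\qquad
\eps_n\sim\frac{(c\,\Gamma(-\alpha)\,n)^{-1/\alpha}}{\Gamma(1-1/\alpha)}.
\]
In this case, $\P^*$-almost surely, \eqref{modulus} holds if and only if $r<1/\alpha$.
\end{cor}

We now describe the proofs. The tail of $Z$ is a supersolution of the nonlinear recursion of the branching random walk. Rescaled near a point where it is small, a supersolution becomes a non-negative superharmonic function of the spine walk, and recurrence forces such a function to be constant. This gives Theorem \ref{T1}. The tails of the $M_n$ are iterates of this supersolution. We show that their limit points do not move in time (Lemma \ref{liouville}), and deduce that no particle of generation $n$ is near the level $\log(1/\eps_n)$. Large cells are therefore rare, conditionally independent events, and their expected number concentrates (Proposition \ref{lln}).

Several ingredients are classical. The compactness argument adapts one that Durrett and Liggett \cite{DL} and Biggins and Kyprianou \cite{BK97} applied to the Laplace transform. Multiplicative martingales are used as in \cite{ABM,BK97,BK05}. A $1$-stable law is obtained from a concentrated weighted number of independent copies of $Z$ in \cite{BIM,HRS,MP}. In those papers the centering is explicit, which it is not in Theorem \ref{T2}. They rely on a precise tail expansion and on moment estimates, and neither is available under {\bf(A1)} and {\bf(A2)}. The truncated martingales of Section \ref{S5} come from \cite{BK04}, and the uniqueness proof there follows the plan of Alsmeyer and Mallein \cite{AM}.

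\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line. Empty products equal $1$, and $\min\emptyset=+\infty$.

\subsection{Supersolutions}

For non-increasing $u:\R\to[0,1]$, put
\[
Qu(x):=1-\E\prod_i\big(1-u(x+V_i)\big),\quad\text{so that}\quad Q^nu(x)=1-\E\prod_{|v|=n}\big(1-u(x+V(v))\big).
\]
Let $\cS$ be the set of such $u$ with $Qu\le u$. The operator $Q$ preserves order, so $Q\cS\subset\cS$. Since $N<\infty$, it is continuous for pointwise convergence, so $\cS$ is closed under pointwise limits.

As $S_1$ is centered and non-degenerate, there is $c_0>0$ with $p_0:=\P(\min_iV_i\le-c_0)>0$. Hence
\begin{equation}\label{p0}
Qu(x)\ge p_0\,u(x-c_0)\ge p_0\,u(x).
\end{equation}
In particular, an element of $\cS$ is either identically zero or positive everywhere.

\begin{lemma}\label{harnack}
For every $h\in\R$ and $\eta>0$ there is $\delta>0$ with the following property. If $u\in\cS$ and $u(x)\le\delta$, then
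\[
|u(x+h)-e^{-h}u(x)|\le\eta\,u(x)\qquad\text{and}\qquad Qu(x)\ge(1-\eta)u(x).
\]
\end{lemma}
\pf The set $\cS$ is translation invariant. So it suffices to take $u_j\in\cS$ with $0<\delta_j:=u_j(0)\to0$ and to prove that, along a subsequence, $u_j(h)/\delta_j\to e^{-h}$ and $Qu_j(0)/\delta_j\to1$.

By Helly's theorem we may assume that $u_j/\delta_j$ converges at every point to a non-increasing $f:\R\to[0,\infty]$ with $f(0)=1$. Since $N<\infty$,
\[
\delta_j^{-1}\Big(1-\prod_i\big(1-u_j(x+V_i)\big)\Big)\longrightarrow\sum_if(x+V_i).
\]
This remains true if a term on the right is infinite, because the left side is at least $\max_iu_j(x+V_i)/\delta_j$. By Fatou's lemma,
\begin{equation}\label{fatou}
f(x)\ge\liminf_{j\to\infty}\frac{Qu_j(x)}{\delta_j}\ge\E\sum_if(x+V_i).
\end{equation}
Put $\psi(x):=e^xf(x)$. By \eqref{mto} and \eqref{fatou}, $\psi(x)\ge\bE\psi(x+S_1)$ for all $x$.

The walk $S$ is centered and non-arithmetic. By the Chung--Fuchs theorem it visits every non-empty open interval almost surely. If $\psi(x)<\infty$, stop the non-negative supermartingale $\psi(x+S_n)$ when $x+S_n$ enters $(y-s,y)$, where $s>0$. On that interval $\psi\ge e^{-s}\psi(y)$, so $\psi(x)\ge e^{-s}\psi(y)$. Since $x$, $y$ and $s$ are arbitrary, $\psi\equiv\psi(0)=1$. Thus $f(x)=e^{-x}$, and \eqref{fatou} at $x=0$, with $Qu_j\le u_j$, gives $Qu_j(0)/\delta_j\to1$.
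\epf

\subsection{Backward orbits}

\begin{lemma}\label{liouville}
Let $u_0,u_1,\ldots\in\cS$ satisfy $u_k=Qu_{k+1}$ for all $k\ge0$. Then all the $u_k$ equal one function $u$. There is a function $Y\in[0,\infty]$ of the branching random walk such that, almost surely, for all $x$,
\begin{equation}\label{prodlim}
\prod_{|v|=n}\big(1-u(x+V(v))\big)\longrightarrow\exp(-e^{-x}Y).
\end{equation}
In particular, $u(x)=1-\E\exp(-e^{-x}Y)$. Almost surely on $\{Y<\infty\}$, for all $x$,
\begin{equation}\label{sumlim}
\max_{|v|=n}u(x+V(v))\to0\qquad\text{and}\qquad\sum_{|v|=n}u(x+V(v))\to e^{-x}Y.
\end{equation}
\end{lemma}
\pf The process $\Pi_n(x):=\prod_{|v|=n}(1-u_n(x+V(v)))$ is a bounded martingale with mean $1-u_0(x)$. Call its limit $\Pi(x)$. We claim that
\begin{equation}\label{small}
\max_{|v|=n}u_n(x+V(v))\to0\quad\text{almost surely on }\{\Pi(x)>0\}.
\end{equation}

Fix an integer $r\ge1$. With positive probability some generation has at least $r$ particles, and each of them may be followed by any prescribed number of steps of size at most $-c_0$. So there are $m$ and $p>0$ such that, with probability $p$, generation $m$ has at least $r$ particles in $(-\infty,0]$.

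Let $E_n$ be the event that the maximum in \eqref{small} is at least $\delta\in(0,1)$. We have $u_{n+m}\ge u_n$, and these functions are non-increasing. Looking at the descendants of a maximizing particle, we get
\[
\P\big(\Pi_{n+m}(x)\le(1-\delta)^r\mid\F_n\big)\ge p\quad\text{on }E_n.
\]
By L\'evy's zero--one law, for each $l$ the event $\{\inf_{j\ge l}\Pi_j(x)\le(1-\delta)^r\}$ therefore holds almost surely on $\{E_n\text{ i.o.}\}$. As $l$ and $r$ are arbitrary, $\Pi(x)=0$ there. This proves \eqref{small}.

On $\{\Pi(x)>0\}$, \eqref{small} gives $-\log\Pi(x)=\lim_n\sum_{|v|=n}u_n(x+V(v))$. Lemma \ref{harnack} then gives $\log\Pi(x+h)=e^{-h}\log\Pi(x)$. Exchanging $x$ and $x+h$, we see that this identity holds almost surely, with both sides possibly equal to $-\infty$. Put $Y:=-\log\Pi(0)$. Then $\Pi_n(x)\to\exp(-e^{-x}Y)$ almost surely for all rational $x$, and hence for all $x$ by monotonicity.

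Finally, $\Pi_n'(x):=\prod_{|v|=n}(1-u_{n+1}(x+V(v)))$ is a martingale with mean $1-u_1(x)$, and $\Pi_n'(x)\le\Pi_n(x)$. On $\{\Pi(x)>0\}$, \eqref{p0} and \eqref{small} show that $\max_{|v|=n}u_{n+1}(x+V(v))\to0$. By Lemma \ref{harnack}, $u_n=Qu_{n+1}=(1-o(1))u_{n+1}$ uniformly at these points. So the two martingales have the same limit almost surely, and $u_0=u_1$. The same argument applies to the shifted sequences, so all the $u_k$ are equal. Both \eqref{prodlim} and \eqref{sumlim} now follow from what we have proved.
\epf

\begin{cor}\label{endo}
(i) If $q<1-u(0)<1$ in Lemma \ref{liouville}, then $Y$ is a solution, satisfies \eqref{cells}, and is positive $\P^*$-almost surely.

(ii) Every solution has a unique version which is a function of the branching random walk and satisfies \eqref{cells}. It satisfies \eqref{sumlim} with $u(x)=1-\E\exp(-e^{-x}Z)$.

(iii) $\min_{|v|=n}V(v)\to\infty$ almost surely.
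\end{cor}
\pf (i) Splitting the product in \eqref{prodlim} at generation $k$ gives $Y=\sum_{|v|=k}e^{-V(v)}Y_v$. Hence $\P(Y=0)$ and $\P(Y<\infty)$ are fixed points of $s\mapsto\E s^N$, and belong to $\{q,1\}$. Since $\P(Y=0)\le1-u(0)\le\P(Y<\infty)$, the first equals $q$ and the second equals $1$.

(ii) For a solution $Z$ we have $\P(Z=0)=q$ in the same way, so $q<\E e^{-Z}<1$. The function $u$ in the statement satisfies $Qu=u$, and (i) provides a version. For any version satisfying \eqref{cells}, $\E(e^{-Z}\mid\F_n)=\prod_{|v|=n}(1-u(V(v)))$, which gives uniqueness.

(iii) This follows from \eqref{sumlim}, because $u$ is positive and non-increasing.
\epf

\subsection{Random walks attracted to a stable law}

In this subsection $S$ is any centered random walk satisfying {\bf(A3)}, arithmetic or not. It starts from $x$ under $\bP_x$, and $\tau:=\inf\{n:S_n<0\}$. We use the following known facts.
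\begin{itemize}
\item The sequence $a_n$ is regularly varying of index $1/\alpha$, the variables $\max_{k\le n}|S_k|/a_n$ are tight, and $g$ is bounded, continuous and positive.
\item There is $\ell>0$ such that, uniformly in $z$,
\begin{equation}\label{llt}
a_n\bP(S_n\in(z,z+\ell])=\ell\,g(z/a_n)+o(1).
\end{equation}
This is the local limit theorem of Stone in the non-lattice case, and of Gnedenko in the lattice case, where $\ell$ is the maximal span; see \cite[Section 8.4]{BGT}.
\item The function $R$ is regularly varying of index $\gamma$, $R(0)=1$, and $R(x)=\bE R(x+S_1)$ for $x\ge0$. Let $\bP^\uparrow$ have density $R(S_n)1_{\{\tau>n\}}$ with respect to $\bP$ on $\sigma(S_1,\dots,S_n)$. Under $\bP^\uparrow$, $S_n/a_n$ converges in law to a variable $\zeta\in(0,\infty)$ whose law depends only on $g$. See \cite{CC}, in particular Theorem 1.1.
\end{itemize}
By Harris' inequality, $1=\bE(R(S_m);\tau>m)\ge R(a_m)\bP(S_m\ge a_m)\bP(\tau>m)$. Hence $\bP(\tau>m)\le C/R(a_m)$. The Markov property at time $\lfloor n/2\rfloor$ and \eqref{llt} now give
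\begin{equation}\label{conc}
\sup_z\bP(S_n\in[z,z+1],\ \tau>n)\le\frac{C}{a_nR(a_n)}.
\end{equation}

\begin{lemma}\label{harmonic}
Let $h$ be non-decreasing on $\R$, with $0\le h\le CR$ and $h(x)=\bE h(x+S_1)$ for $x\ge0$. Then $h=h(0)R$.
\end{lemma}
\pf For $x\ge0$, optional stopping gives
\[
h(x)=\bE(h(x+S_\tau);\tau\le n)+\bE(h(x+S_n);\tau>n).
\]
For $x=0$ the first term vanishes, so $\bE(h(S_n);\tau>n)=h(0)$. Fix $\kappa>0$. By \eqref{conc} and telescoping,
\[
\bE\big(h(x+S_n)-h(S_n);\tau>n,\ S_n\le\kappa a_n\big)\le\frac{C(x+2)R(\kappa a_n+x+2)}{a_nR(a_n)}\longrightarrow0.
\]
The same expectation over $\{S_n>\kappa a_n\}$ is at most $C\bP^\uparrow(S_n>\kappa a_n)$ for large $n$. Letting $n\to\infty$ and then $\kappa\to\infty$, we obtain $h(x)=h(0)+\bE h(x-H_1)$ for $x\ge0$. Iterating this renewal equation proves the lemma.
\epf

\begin{lemma}\label{hit}
(i) If $x\to\infty$ and $y/x\to1$, then
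\[
\bP_x\big(S\text{ enters }(y,y+\ell]\text{ before }(-\infty,x/2)\big)\to1.
\]
(ii) Let $f$ be positive and measurable on $[0,\infty)$, with $\int_0^xf(s)\,ds\sim R(x)$. Suppose that $f(x)\ge(1-o(1))f(y)$ whenever $x\to\infty$ and $y/x\to1$. Then $f(x)\sim\gamma R(x)/x$.
\end{lemma}
\pf (i) Put $I:=(y,y+\ell]$ and choose $m\to\infty$ with $|x-y|=o(a_m)$ and $a_m=o(x)$. Let $G(z):=\sum_{k=0}^m\bP_z(S_k\in I)$. Uniformly for $z\in I\cup\{x\}$,
\[
G(z)\sim\ell\,g(0)\sum_{k=1}^m\frac1{a_k}.
\]
Indeed, by \eqref{llt} the terms with $k\ge\eta m$ are uniformly equivalent to $\ell g(0)/a_k$, and the other terms make up a fraction $O(\eta^{1-1/\alpha})$ of the sum. By the strong Markov property, $G(x)\le\bP_x(S\text{ enters }I\text{ by time }m)\sup_IG$. This probability therefore tends to $1$. Since $a_m=o(x)$, we also have $\bP_x(\min_{k\le m}S_k<x/2)\to0$.

(ii) By symmetry, $f(x)/f(y)\to1$ when $x\to\infty$ and $y/x\to1$. If $\eta=\eta(x)$ tends to $0$ slowly enough, regular variation gives $\int_x^{(1+\eta)x}f(s)\,ds\sim\gamma\eta R(x)$. The integral is also equivalent to $\eta xf(x)$.
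\epf

\begin{lemma}\label{constant}
Let $f$ be measurable, with $0\le f(x)\le e^x$ on $\R$ and $f(x)\sim\gamma R(x)/x$ as $x\to\infty$. Let $x_n\le0$ and $x_n=o(a_n)$. Then, for all $\eta>0$,
\begin{gather}
\limsup_{n\to\infty}a_n\bE\big(f(S_n+x_n);\tau>n,\ S_n\le\eta a_n\big)\le C\eta^\gamma,\label{low}\\
\lim_{n\to\infty}a_n\bE\big(f(S_n+x_n);\tau>n\big)=\alpha g(0).\label{all}
\end{gather}
\end{lemma}
\pf By Karamata's theorem, $\sum_{j\in\mathbb Z,\,j\le x}\sup_{[j,j+1]}f\le CR(x)$ for $x\ge0$. With \eqref{conc}, this bounds the expression in \eqref{low} by $CR(\eta a_n)/R(a_n)$, which proves \eqref{low}. Uniformly on $\{S_n>\eta a_n\}$,
\begin{equation}\label{high}
a_nf(S_n+x_n)=(1+o(1))\,\gamma\frac{a_n}{S_n}R(S_n).
\end{equation}
Hence the limit in \eqref{all} exists, is finite and equals $\gamma\E(1/\zeta)$.

This constant depends only on $g$, so we may compute it with any convenient walk and function. Take a centered integer-valued walk of maximal span $1$ which is attracted to the same law. One such step is the integer part of the sum of a variable with density $g$ and an independent uniform variable on $[0,1]$. For integers $x\ge0$, let
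\[
\rho(x):=R(x)-R(x-1)=\bP_x(S\text{ visits }0\text{ before time }\tau).
\]
By the strong Markov property and Lemma \ref{hit}(i), $\rho(x)\ge(1-o(1))\rho(y)$ when $x\to\infty$ and $y/x\to1$. By Lemma \ref{hit}(ii), $f(x):=\rho(\lfloor x\rfloor)1_{\{x\ge0\}}$ satisfies our hypotheses.

Let $J:=\max\{m<\tau:S_m=0\}$. Then
\[
\bE(\rho(S_n);\tau>n)=\bP(J\ge n),\qquad\bP(J=m)=\bP(S_m=0,\tau>m)\bP(J=0).
\]
The Spitzer--Baxter identity \cite[Chapter XVIII]{Fe} gives
\[
\sum_{m\ge0}s^m\bP(S_m=0,\tau>m)=\exp\Big(\sum_{m\ge1}\nu_ms^m\Big),\qquad\nu_m:=\frac{\bP(S_m=0)}m\sim\frac{g(0)}{ma_m}.
\]
So $J$ is compound Poisson with L\'evy measure $\nu$. Such a law has the same tail asymptotics as its L\'evy measure when the latter tail is regularly varying \cite{EGV}. Thus $\bP(J\ge n)\sim\sum_{m\ge n}\nu_m\sim\alpha g(0)/a_n$.
\epf

\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{S4}

\subsection{The tail and the law of the largest cell}

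\pf[ of Theorem \ref{T1}] Put $u(x):=\P(X>e^x)$. Condition \eqref{super} says that $u\in\cS$. This function is not identically zero, so it is positive everywhere, and it tends to $0$ at $+\infty$. By Lemma \ref{harnack}, $u(x+h)/u(x)\to e^{-h}$ for every $h$.
\epf

For the rest of the section, fix a solution $Z$ and put
\[
w(x):=\P(Z>e^x),\qquad w_n(x):=Q^nw(x)=\P(M_n>e^x),\qquad x_n:=\log\eps_n.
\]
All the $w_n$ belong to $\cS$, and they decrease with $n$. Since $\P(M_n=0)=q<\E e^{-Z}<1$, the numbers $x_n$ are finite and non-increasing, and
\begin{equation}\label{quantile}
w_n(x_n)\le1-\E e^{-Z}<w_n(x_n-h),\qquad h>0.
\end{equation}

\begin{lemma}\label{wave}
(i) $w_n\to0$ pointwise, and hence $\eps_n\to0$.

(ii) Every sequence of integers tending to infinity has a subsequence along which
\begin{equation}\label{wavelim}
w_{n+k}(x_n+x)\longrightarrow u(x):=1-\E\exp(-e^{-x}Y)\qquad\text{for all }k\in\mathbb Z,\ x\in\R,
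\end{equation}
where $Y$ is a solution with $\E e^{-Y}=\E e^{-Z}$.

(iii) $\eps_{n+1}/\eps_n\to1$, and the sequence $M_n/\eps_n$ is tight.
\end{lemma}
\pf (i) By Theorem \ref{T1} and Karamata's theorem, $y\P(Z>y)=o(\E(Z\wedge y))$. Since $1-e^{-s}\ge(s\wedge1)/2$, it follows that $w(x)=o(1-\E\exp(-e^{-x}Z))$ as $x\to\infty$. By Corollary \ref{endo}(ii) and (iii),
\[
\P(M_n>e^x\mid\F_n)\le\sum_{|v|=n}w(x+V(v))\to0\quad\text{almost surely.}
\]

(ii) By Helly's theorem and a diagonal argument, there is a subsequence along which $w_{n-k}(x_n+\cdot)$ converges pointwise for every $k\in\mathbb Z$. The limits $u_k$ belong to $\cS$ and satisfy $u_k=Qu_{k+1}$. By Lemma \ref{liouville} they all equal one continuous function $u$ of the stated form. By \eqref{quantile}, $1-u(0)=\E e^{-Z}\in(q,1)$, so Corollary \ref{endo}(i) applies.

(iii) Along such a subsequence, $w_{n+1}(x_n-h)\to u(-h)>1-\E e^{-Z}$ for $h>0$. So eventually $x_n-h\le x_{n+1}\le x_n$. Tightness holds because every limit $u$ vanishes at $+\infty$.
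\epf

\subsection{The expected number of large cells}

Define
\[
m_n:=x_n+\min_{|v|=n}V(v),\qquad\Lambda_n(x):=\sum_{|v|=n}w(x_n+x+V(v)).
\]
Given $\F_n$, the expected number of cells of mass larger than $\eps_ne^x$ is $\Lambda_n(x)$.

\begin{prop}\label{lln}
Along any subsequence for which \eqref{wavelim} holds, $m_n\to+\infty$ in probability, and $\Lambda_n(x)\to e^{-x}Y$ in probability for every $x$.
\end{prop}
\pf All limits are taken along the subsequence. Put
\[
P_{n,j}(x):=\prod_{|v|=n}\big(1-w_j(x_n+x+V(v))\big),\quad\text{so that}\quad\E P_{n,j}(x)=1-w_{n+j}(x_n+x).
\]

{\bf Step 1.} Fix $K>0$ and $x\in\R$. By Lemma \ref{wave}(i), we can choose $j$ with $w_j(x-K)\le w(x+K)/2$. Recall that $w_j\le w$. Singling out the factor of a lowest particle, we get on $\{|m_n|\le K\}$
\[
P_{n,j}(x)-P_{n,0}(x)\ge(w-w_j)(x+m_n)\,P_{n,j}(x)\ge\tfrac12w(x+K)\,P_{n,j}(x).
\]
The left side is always non-negative, and its expectation tends to $0$ by \eqref{wavelim}. Hence $\E(P_{n,j}(x);|m_n|\le K)\to0$, and
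\[
\limsup_n\P(|m_n|\le K)\le\lim_n\E(1-P_{n,j}(x))=u(x).
\]
Letting $x\to\infty$ gives $\P(|m_n|\le K)\to0$ for every $K$. Moreover,
\[
w(0)\,\P(m_n<-K)\le\E(1-P_{n,0}(K))\longrightarrow u(K).
\]
As $w(0)>0$ and $u(K)\to0$ when $K\to\infty$, we conclude that $m_n\to+\infty$ in probability.

{\bf Step 2.} Write $\Lambda_n:=\Lambda_n(0)$. By Step 1 and Theorem \ref{T1}, both $\Lambda_n(x)$ and $-\log P_{n,0}(x)$ equal $e^{-x}\Lambda_n$ times a factor that tends to $1$ in probability. Therefore $P_{n,0}(x)-\exp(-e^{-x}\Lambda_n)\to0$ in probability. For fixed $k$, \eqref{wavelim} gives
\begin{align*}
\E(P_{n,0}(x)\mid\F_k)&=\prod_{|v|=k}\big(1-w_{n-k}(x_n+x+V(v))\big)\\
&\longrightarrow\prod_{|v|=k}\big(1-u(x+V(v))\big)=\E\big(\exp(-e^{-x}Y)\mid\F_k\big).
\end{align*}
So $e^{-\lambda\Lambda_n}\to e^{-\lambda Y}$ weakly in $L^2(\F_\infty)$ for every $\lambda>0$. Using $\lambda=1$ and $\lambda=2$,
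\[
\E\big(e^{-\Lambda_n}-e^{-Y}\big)^2=\E e^{-2\Lambda_n}-2\E\big(e^{-\Lambda_n}e^{-Y}\big)+\E e^{-2Y}\longrightarrow0.
\]
Thus $\Lambda_n\to Y$ in probability, and the statement for $\Lambda_n(x)$ follows.
\epf

\subsection{Convergence in distribution}

\pf[ of Theorem \ref{T2}] The assertions about $\eps_n$ are in Lemma \ref{wave}. For the others it suffices to argue along a subsequence of any given subsequence. By Proposition \ref{lln}, we may thus assume that, almost surely, $m_n\to\infty$ and $\Lambda_n(x)\to e^{-x}Y$ for all rational $x$. By monotonicity, the last convergence is locally uniform in $x$. The definition of $A_n$ then gives
\begin{equation}\label{AY}
A_n/\eps_n\to Y.
\end{equation}
Since $0<Y<\infty$ holds $\P^*$-almost surely, this proves the tightness assertion.

Fix a realization for which these limits hold and $0<Y<\infty$. Write $\P_n$ and $\E_n$ for the conditional law and expectation given $\F_n$. Under $\P_n$, the variables $\chi_v:=\mu_v/A_n$, $|v|=n$, are independent. For every $s>0$,
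\[
\max_{|v|=n}\P_n(\chi_v>s)\to0,\qquad\sum_{|v|=n}\P_n(\chi_v>s)=\Lambda_n\big(\log(sA_n/\eps_n)\big)\to\frac1s.
\]
By the Poisson limit theorem for null arrays, $\sum_v\delta_{\chi_v}$ converges in law to $\sum_i\delta_{\xi_i}$ on $(0,\infty]$. Also $\sum_v\E_n(\chi_v;s<\chi_v\le1)\to\log(1/s)$ for $0<s<1$.

It remains to control the small cells. By Theorem \ref{T1} and Karamata's theorem, $\E(Z^p;Z\le y)\sim y^p\P(Z>y)/(p-1)$ for $p>1$. We apply this with $y=sA_ne^{V(v)}$, which tends to infinity uniformly in $v$, and get
\begin{equation}\label{smallcells}
\sum_{|v|=n}\E_n(\chi_v^p;\chi_v\le s)\longrightarrow\frac{s^{p-1}}{p-1}.
\end{equation}
With $p=\beta$, this shows that the terms with $\chi_v\le s$ in $\sum_v\chi_v^\beta$ are negligible as $s\downarrow0$. Next, by \eqref{cells},
\[
\frac{Z-C_n}{A_n}=\sum_v\chi_v1_{\{\chi_v>s\}}-\sum_v\E_n(\chi_v;s<\chi_v\le1)+\sum_v\big(\chi_v1_{\{\chi_v\le s\}}-\E_n(\chi_v;\chi_v\le s)\big).
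\]
The last sum is centered, and its variance is at most $s+o(1)$ by \eqref{smallcells} with $p=2$. Letting $n\to\infty$ and then $s\downarrow0$ gives the joint convergence.
\epf

\pf[ of Theorem \ref{T3}] Each $Y$ in Lemma \ref{wave}(ii) has the law of $cZ$ for some $c>0$, and $\E e^{-Y}=\E e^{-Z}$ forces $c=1$. By Corollary \ref{endo}(ii), $Y=Z$ almost surely. So \eqref{wavelim} and Proposition \ref{lln} hold along the whole sequence with $Y=Z$, and so does \eqref{AY}, in probability.
\epf

\pf[ of Corollary \ref{C4}] Along a subsequence as in the proof of Theorem \ref{T2}, $\P(M_n>s\eps_n\mid\F_n)\to1-e^{-Y/s}$, which is positive on survival. By L\'evy's zero--one law, the event $\bigcup_{n\ge l}\{M_n>s\eps_n\}$ has $\P^*$-probability one for all $l$ and $s$. This is the first assertion.

Fix $\theta<1$ with $\theta(1+\eta)>1$. By Lemma \ref{wave}(iii), $\sup_nw_n(x_n+h)\to0$ as $h\to\infty$. Iterating Lemma \ref{harnack} with unit steps, we get $w_n(x_n+h)\le Ce^{-\theta h}$ for all $n$ and all $h\ge0$. Let $n_k$ be the first $n$ with $\eps_n\le e^{-k}$. By the Borel--Cantelli lemma, $M_{n_k}\le k^{1+\eta}e^{-k}$ for all large $k$. For $n_k\le n<n_{k+1}$ we have $M_n\le M_{n_k}$ and $e^{-k-1}<\eps_n\le e^{-k}$, which gives the second assertion.
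\epf

\section{Proof of Theorem \ref{T5}}\label{S5}

Assume {\bf(A3)}. Put $\uV(v):=\min_{0\le j\le|v|}V(v_j)$. For $K\ge0$,
\[
Z_n^K:=\sum_{|v|=n}R(K+V(v))e^{-V(v)}1_{\{\uV(v)\ge-K\}}
\]
is a non-negative martingale with mean $R(K)$. The maximal inequality for the martingale $\sum_{|v|=n}e^{-V(v)}$ gives
\begin{equation}\label{globalmin}
\P\big(\inf_vV(v)<-K\big)\le e^{-K}.
\end{equation}
Recall that $R(x+y)\sim R(x)$ for fixed $y$, and that $\min_{|v|=n}V(v)\to\infty$. It follows that $Z_\infty$ exists, is finite and satisfies \eqref{cells}. Until the proof of Corollary \ref{C6} we also assume {\bf(A4)}, and we use the notation of Section \ref{S4} with $Z:=Z_\infty$.

For a solution $Y$, let
\[
Y^K:=\lim_{n\to\infty}\sum_{|v|=n}e^{-V(v)}Y_v1_{\{\uV(v)\ge-K\}}
\]
be the mass of the rays that stay in $[-K,\infty)$. Then $Y^K\le Y$, with equality outside the event in \eqref{globalmin}. Almost surely, all particles beyond some generation are positive, so the constraint concerns only finitely many generations. Splitting at such a generation shows that $Z_n^K\to Z^K$.

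\begin{lemma}\label{unique}
(i) $Z_n^K=\E(Z^K\mid\F_n)$, and every solution is a multiple of $Z$.

(ii) As $x\to\infty$, $\E(Z\wedge e^x)\sim R(x)$ and $\E(Z^x-e^x)_+=o(R(x))$.
\end{lemma}
\pf (i) Suppose first that $Y$ is a solution with $Y\le CZ$. Put $h(K):=\E Y^K$ for $K\ge0$, and $h:=0$ on $(-\infty,0)$. Then $h$ is non-decreasing, $h\le CR$ by Fatou's lemma, and
\[
\E(Y^K\mid\F_n)=\sum_{|v|=n}h(K+V(v))e^{-V(v)}1_{\{\uV(v)\ge-K\}}.
\]
Taking expectations with $n=1$ shows that Lemma \ref{harmonic} applies. So $\E(Y^K\mid\F_n)=h(0)Z_n^K$. Letting $n\to\infty$ and then $K\to\infty$ gives $Y=h(0)Z$. For $Y=Z$, {\bf(A4)} yields $h(0)=1$, which is the first assertion.

Now let $Y$ be any solution. The function $D(x):=e^x(1-\E\exp(-e^{-x}Y))$ is non-decreasing, and $\sum_{|v|=n}D(V(v))e^{-V(v)}\to Y$ by \eqref{sumlim}. Choose $\kappa>1$ with $\P(1/\kappa<\zeta<\kappa)>1/2$. Let $T_n$ be the part of the sum $Z_n^0$ with $a_n/\kappa\le V(v)\le\kappa a_n$. The $T_n$ are uniformly integrable and $\liminf\E T_n\ge1/2$, so
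\begin{equation}\label{Tn}
\liminf_{n\to\infty}\P(T_n>1/4)>0.
\end{equation}
On the other hand,
\[
\sum_{|v|=n}D(V(v))e^{-V(v)}\ge\frac{D(a_n/\kappa)}{R(\kappa a_n)}\,T_n.
\]
The left side is tight, so the ratio on the right is bounded. By monotonicity and regular variation, $D(x)\le CR(x)$ for large $x$. Hence $Y\le CZ$, and the first case applies.

(ii) Let $D$ be the function associated with $Y=Z$. By (i) and \eqref{globalmin}, for $x\ge0$,
\begin{equation}\label{sandwich}
D(x)\le\E(Z\wedge e^x)\le\E(Z^x\wedge e^x)+1\le R(x)+1.
\end{equation}
Since $\E Z^x=R(x)$, both assertions will follow from $\liminf_{x\to\infty}D(x)/R(x)\ge1$.

By \eqref{sumlim} applied in subtrees, $\sum_{|v|=n}D(V(v))e^{-V(v)}1_{\{\uV(v)\ge0\}}\to Z^0$ almost surely. These sums are at most $2Z_n^0$, so their means converge. That is, $\bE^\uparrow(D(S_n)/R(S_n))\to1$. With \eqref{sandwich}, this shows that $D(S_n)/R(S_n)\to1$ in $\bP^\uparrow$-probability. Let $s>0$ belong to the support of $\zeta$. Then there are points $z_n\sim sa_n$ with $D(z_n)\sim R(z_n)$. As $z_{n+1}\sim z_n$, monotonicity of $D$ and regular variation of $R$ give $D\sim R$.
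\epf

Put $t(x):=e^xw(x)$, so that $\int_{-\infty}^xt(s)\,ds=\E(Z\wedge e^x)$.

\begin{prop}\label{tail}
As $x\to\infty$, $t(x)\sim\gamma R(x)/x$.
\end{prop}
\pf By Lemmas \ref{hit}(ii) and \ref{unique}(ii), it suffices to prove that $t(x)\ge(1-o(1))t(y)$ when $x\to\infty$ and $y/x\to1$.

Put $K:=x/2$ and $I:=(y,y+\ell]$. Let $\mathcal L$ be the set of particles $v$ such that $\uV(v)\ge-K$, $x+V(v)\in I$, and $x+V(v_j)\notin I$ for $j<|v|$. Put $\Sigma:=\sum_{v\in\mathcal L}e^{-V(v)}$. By \eqref{mto} and Lemma \ref{hit}(i), $\E\Sigma\to1$.

The set $\mathcal L$ is a stopping line. Given the $\sigma$-field $\F_{\mathcal L}$ of the process stopped on it, the subtrees rooted at its particles are independent copies of the whole process \cite{Ja}. Hence, for large $x$,
\[
\E(Z^K\mid\F_{\mathcal L})\ge\sum_{v\in\mathcal L}e^{-V(v)}R(K+V(v))\ge\tfrac12R(K)\,\Sigma.
\]
Once $R(K)\ge2$, Jensen's inequality and Lemma \ref{unique}(ii) give
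\[
\E(\Sigma-e^K)_+\le\frac2{R(K)}\E(Z^K-e^K)_+\to0.
\]
So $\E(\Sigma\wedge e^K)\to1$.

Let $\lambda:=e^{-x}\inf_It$. By Theorem \ref{T1} and the uniform convergence theorem, $\lambda\sim e^{-x}t(y)$. By \eqref{sandwich}, $t(y)\le R(y)+1$, so $\lambda e^K\to0$. Since $Z\ge\mu_v$ for every $v$,
\[
w(x)\ge1-\E\prod_{v\in\mathcal L}\big(1-w(x+V(v))\big)\ge\E\big(1-e^{-\lambda\Sigma}\big)\ge(1-\lambda e^K)\,\lambda\,\E(\Sigma\wedge e^K).
\]
The right side is equivalent to $e^{-x}t(y)$, as required.
\epf

\pf[ of Theorem \ref{T5}] Uniqueness is Lemma \ref{unique}(i), and the tail is Proposition \ref{tail}. It remains to find $\eps_n$. By Theorem \ref{T3}, multiplying $Z$ by a constant changes $\eps_n$ only by a factor $1+o(1)$, so we may keep $Z=Z_\infty$. Define
\[
\Lambda_n^0:=\sum_{|v|=n}w(x_n+V(v))1_{\{\uV(v)\ge0\}}=\frac1{\eps_n}\sum_{|v|=n}t(x_n+V(v))e^{-V(v)}1_{\{\uV(v)\ge0\}}.
\]

Proposition \ref{lln} now holds along the whole sequence with $Y=Z$. Apply it in the subtree of a particle $z$ of a fixed generation $k$. Since $x_n-x_{n-k}\to0$, the sum of $w(x_n+V(v))$ over the descendants of $z$ in generation $n$ tends to $\mu_z$ in probability. When $k$ is large, all particles beyond generation $k$ are positive with high probability. Therefore
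\begin{equation}\label{L0}
\Lambda_n^0\to Z^0\quad\text{in probability.}
\end{equation}

By Proposition \ref{tail}, there is $z_0>0$ such that $t(z)\ge c/z$ for $z\ge z_0$. For large $n$ we have $x_n\le0$, and so
\[
\eps_n\Lambda_n^0\ge\frac{c\,T_n}{\kappa a_nR(\kappa a_n)}\quad\text{on }\{m_n\ge z_0\}.
\]
This event has probability tending to $1$. By \eqref{Tn} and \eqref{L0}, $\eps_n\ge c/(a_nR(a_n))$ for large $n$. Hence $|x_n|=O(\log n)=o(a_n)$.

We can now apply Lemma \ref{constant} to $f=t$. Put $U_n:=a_n\eps_n\Lambda_n^0$. By \eqref{mto} and \eqref{all}, $\E U_n\to\alpha g(0)$. By \eqref{high}, the particles with $V(v)>\eta a_n$ contribute at most $2\eta^{-1}Z_n^0$ to $U_n$ for large $n$. By \eqref{low}, the mean contribution of the others is at most $C\eta^\gamma+o(1)$. So $(U_n)$ is uniformly integrable.

Suppose that $a_n\eps_n\to c_*\in[0,\infty]$ along a subsequence. Since $\E Z^0=1$, \eqref{L0} and Fatou's lemma show that $c_*<\infty$. Then $U_n\to c_*Z^0$ in $L^1$ along the subsequence, and taking expectations gives $c_*=\alpha g(0)$.
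\epf

\pf[ of Corollary \ref{C6}] A critical $b$-adic cascade satisfies {\bf(A1)}, and it satisfies \eqref{theta} with $\theta=0$. Assume {\bf(A3)}. Because the weights of siblings are independent,
\[
\E(Z_n^0-Z_{n-1}^0)^2\le\E\sum_{|v|=n}R(V(v))^2e^{-2V(v)}1_{\{\uV(v)\ge0\}}=\bE\big(R(S_n)^2e^{-S_n};\tau>n\big).
\]
By duality \cite[Chapter XII]{Fe}, $\sum_n\bP(S_n\in\cdot\,,\tau>n)$ is the renewal measure of the weak ascending ladder heights, which gives bounded mass to unit intervals. So the right side is summable in $n$, and $Z_n^0$ is bounded in $L^2$. Its limit has mean $1$ and is at most $Z_\infty$. This proves {\bf(A4)}.

Under the tail assumption on $W$, we have $\bP(S_1>y)\le be^{-y}$ and
\[
\bP(S_1<-y)=\E(W;W>be^y)\sim\frac c\alpha\,y^{-\alpha}.
\]
So {\bf(A3)} holds with $a_n=(c\,\Gamma(-\alpha)n)^{1/\alpha}$ and $\int e^{\lambda x}g(x)\,dx=e^{\lambda^\alpha}$ for $\lambda\ge0$. This spectrally negative law has $\int_0^\infty g(x)\,dx=1/\alpha$ and $\alpha g(0)=1/\Gamma(1-1/\alpha)$. Thus $\gamma=\alpha-1$, and Theorem \ref{T5} gives the two asymptotic formulas.

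An interval of length at most $b^{-n}$ is covered by two $b$-adic intervals of length $b^{-n}$. So, for $r>0$, \eqref{modulus} is equivalent to $\sup_nn^rM_n<\infty$. By Corollary \ref{C4}, this holds exactly when $r<1/\alpha$.
\epf

\end{document}
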